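# INFRA-RED FINITENESS OF QUARK LOOPS IN TRIPLE-REGGE LIMITS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The quark loop that couples any number of reggeized gluons in the full triple-regge limit is studied with all numerator terms, local and non-local, retained. The longitudinal integrations are performed exactly. Each quark line becomes an operator of norm at most one, and each reggeon a unitary translation. In the loop-momentum region to which White attributed a triangle-anomaly divergence $1/q$, maximally non-planar diagrams of every order are then continuous in the transverse momenta and the quark mass. For multiple discontinuities, physical or unphysical, the leading singularity of this region is calculated under an explicit non-degeneracy condition and is found to be $q^5\ln q$. For an arbitrary massless diagram or discontinuity, averaging over two transverse momenta gives a bounded continuous function of all the others. The divergence was previously found to cancel for elementary external states after transverse momentum integration. It is in fact removed within the individual reggeon vertex, whatever the color, signature and external states.

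## 1. INTRODUCTION

In the full triple-regge limit three particles with large momenta along distinct light-cones exchange reggeized gluons, which can meet in a quark loop. If such a loop had a chirality-violating infra-red divergence, it would affect a large class of multi-regge amplitudes in massless QCD.

White [1] found a divergence of this kind in the six-reggeon vertex of the maximally non-planar diagram. He placed three quark lines on-shell, kept the "local" part of their numerators, and obtained an axial-vector triangle diagram. The infra-red anomaly analysis of Coleman and Grossman [2] then gave $\Gamma_6\sim l^2/q$, where $l$ is a light-like momentum and $q\to0$ is a spacelike scale. He showed that this term cancels in quark scattering after the transverse momentum integrations. The cancelation depends on the external states, and the divergence was expected to remain in the vertex itself [3].

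The most developed version of the argument is in [4]. There the six-reggeon case is set aside, because the required choice of propagator poles does not arise from a discontinuity at that order. The divergence is placed instead in nine-reggeon vertices obtained from unphysical triple discontinuities. Applications to the pomeron are given in [5]. Again only the local couplings are evaluated.

Here we treat the complete numerator, for any number of reggeons and any choice of poles. This strengthens the cancelation found in [1] and corrects the conclusion that the vertex diverges. The reason for the difference is that the longitudinal gluon momenta depend on the quark loop momentum once the mass-shell conditions are imposed. They cannot then be treated as fixed external momenta of a triangle. White noted such a dependence in an electroweak problem [6], where he chose an integration region in which it could be neglected.

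Several of our tools have a long history. The unitarity of eikonal scattering on one light-front is standard [7]. The retarded Dirac problem for two light-fronts was solved in [8], and its difference from the Feynman problem is explained in [9]. The geometry behind our non-pinching arguments is the space-time picture of Landau singularities [10]. The softening of such singularities by numerators is familiar from six-photon amplitudes [11]. To our knowledge, the bounds on triple-regge loops and the singularity calculated below are new.

## 2. OUTLINE AND SUMMARY

As in [1], we consider diagrams in which $N$ gluons run directly from three fast systems to one quark loop. Removing the external couplings, the transverse gluon propagators and the color trace leaves a function $\Gamma$ of the reggeon transverse momenta $\kappa_a$ and the quark mass $m$. It is defined in Section 3. Large loop momenta are removed by a smooth cut-off $\chi$ of compact support, giving $\Gamma_\chi$.

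In Section 4 we show that a Feynman propagator joining reggeons from different channels reduces exactly to

$$G=(\Pi-P_-)\,U , \tag{2.1}$$

where $\Pi$ and $P_-$ are orthogonal projectors and $U$ is unitary. An on-shell line gives $\pm P_\pm U$. This holds for every $m\ge0$. Our results are the following, with the precise hypotheses given in the sections indicated.

**I. Feynman diagrams (Section 5).** Suppose an arc of the loop leaves one channel, meets the other two and returns, and that its on-shell lines all carry energy in the same direction. Then $\Gamma_\chi$ is jointly continuous in all the $\kappa_a$ and $m$. The rest of the loop may contain any number of zero-momentum quarks and gluons. This applies to the anomaly configuration of [1] and its extensions to all orders.

**II. Multiple discontinuities (Sections 6.1–6.3).** Suppose the zero-momentum quark joins reggeons $N$ and $1$, and its two neighbors are placed on-shell. Under a Jacobian condition on the remaining lines, the massless loop gives

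$$\Gamma_\chi=\text{smooth}+|\kappa_1|^2|\kappa_N|^2\;C\cdot(\kappa_1-\kappa_N)\,\ln\!\big(|\kappa_1|^2|\kappa_N|^2\big)+O(q^6\ln q). \tag{2.2}$$

We calculate the vector $C$. The singularity is six powers of $q$ weaker than that found in [1].

**III. Arbitrary configurations (Section 6.4).** For any massless diagram and any set of on-shell lines, average the transverse momenta of two adjacent reggeons from different channels. The result is continuous in the other $N-2$ transverse momenta, with a bound independent of them and of $N$.

**IV. Ward identities (Section 7).** The zero transverse momentum limit of a reggeon on a quark line is given by the elementary Ward identity, with no additional term at $m=0$.

Result III alone would allow an integrable singularity. Results I and II are pointwise, and it is they that exclude the $1/q$ term.

## 3. KINEMATICS – TRIPLE-REGGE VERTICES

### 3.1 Light-Cone Variables

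The large momenta point along

$$n_1=(1,1,0,0),\qquad n_2=(1,0,1,0),\qquad n_3=(1,0,0,1),$$

so that $n_i\cdot n_j=1$ for $i\ne j$. The spacelike unit vector $e=(1,1,1,1)/\sqrt2$ is orthogonal to all three. For a pair $i\ne j$ we use the co-ordinates of Appendix B of [1]:

$$k=\omega\,n_j+\omega' n_i+k_\perp,\qquad k^2=2\omega\omega'-|k_\perp|^2,\qquad d^4k=d\omega\,d\omega'\,d^2k_\perp . \tag{3.1}$$

Here $\omega=k\cdot n_i$ and $\omega'=k\cdot n_j$. For every pair, $k_e=e\cdot k$ is one component of $k_\perp$. We write $\hat k=\gamma\cdot k$.

### 3.2 The Quark Loop

Number the reggeons $a=1,\dots,N$ around the loop. Reggeon $a$ belongs to channel $i_a$, and all three channels occur. With the fast lines on-shell [1], it couples through $\hat n_{i_a}$ and carries momentum $\kappa_a+\lambda_an_{i_a}$, where $\kappa_a\cdot n_{i_a}=0$. Its propagator does not depend on $\lambda_a$.

Quark line $a$ runs from reggeon $a$ to reggeon $a+1$ and carries

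$$k_a=k_{a-1}+\kappa_a+\lambda_an_{i_a},\qquad k_0=k_N=k .$$

Each line is either *uncut* or *cut* (placed on-shell), with propagator respectively

$$S(k)=\frac{i(\hat k+m)}{k^2-m^2+i0},\qquad S^\pm(k)=2\pi\,\theta(\pm k^0)\,\delta(k^2-m^2)(\hat k+m). \tag{3.2}$$

We allow either sign on each cut line. We therefore need not decide which choices occur in an asymptotic dispersion relation. The loop is

$$\mathcal L=\int d^4k\prod_a\frac{d\lambda_a}{2\pi}\;\delta^4\Big(\sum_a(\kappa_a+\lambda_an_{i_a})\Big)\,\mathrm{tr}\big[S_N\hat n_{i_N}\cdots S_1\hat n_{i_1}\big]=2\pi\,\delta\Big(\sum_ae\cdot\kappa_a\Big)\,\Gamma . \tag{3.3}$$

Since $|\det(n_1,n_2,n_3,e)|=\sqrt2$, eliminating one $\lambda_a$ in each channel gives

$$\Gamma=\frac1{\sqrt2}\int\frac{d^4k}{(2\pi)^4}\frac{d^{N-3}\lambda}{(2\pi)^{N-3}}\;\mathrm{tr}\big[S_N\hat n_{i_N}\cdots S_1\hat n_{i_1}\big]. \tag{3.4}$$

$\Gamma_\chi$ and $\mathcal L_\chi$ denote these integrals with a cut-off $\chi$ inserted.

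### 3.3 The Anomaly Configuration

The maximally non-planar diagram has channel ordering $1,3,2,1,3,2$. In our notation, the divergence of [1] is attributed to the neighborhood of

$$(k_1,\dots,k_6)=(Ln_1,\;p,\;p+h,\;p,\;Ln_2,\;0), \tag{3.5}$$

$$p=L(1,\cos\theta,\sin\theta,0),\qquad h\cdot n_1=h\cdot n_2=0,\qquad (p+h)^2=0 .$$

Here $L=2|l|$, with the loop oriented so that $L>0$. Reggeons 1 and 6 have zero transverse momentum. The vertex $\Gamma_6$ of [1] has lines 1, 3 and 5 cut. We use $q$ for the distance of the set $\{\kappa_a\}$ from its limiting value.

## 4. CALCULATION OF THE LONGITUDINAL INTEGRATIONS

### 4.1 The Loop as an Operator Trace

Write $\hat n_i=u_i\bar u_i$, where $u_i$ is the $4\times2$ matrix of helicity spinors. Then $\hat n_iu_i=0$, $\bar u_iu_i=0$ and $\bar u_i\gamma^\mu u_i=2n_i^\mu$.

Let $\mathcal H_i$ be the space of two-component functions $\psi(k)$ that are invariant under $k\to k+\lambda n_i$, with $\|\psi\|^2=\int d\omega\,d^2k_\perp|\psi|^2$. This measure does not depend on the choice of $j$ in (3.1). Define

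$$(W_a\psi)(k)=\psi(k-\kappa_a),\qquad (G_{ij}\psi)(k)=\int\frac{d\lambda}{2\pi}\,\bar u_iS(k+\lambda n_i)u_j\,\psi(k+\lambda n_i), \tag{4.1}$$

and define $G^\pm_{ij}$ in the same way from $S^\pm$. The operator $W_a$ acts on $\mathcal H_{i_a}$, and $G_{ij}$ maps $\mathcal H_j$ to $\mathcal H_i$.

The product $W_aG_{i_ai_{a-1}}$ contains the $\lambda_a$ integration. Thus (3.3) is

$$\mathcal L=\mathrm{Tr}\big[G_{i_1i_N}W_N\cdots G_{i_3i_2}W_2\,G_{i_2i_1}W_1\big], \tag{4.2}$$

with $G^\pm$ on cut lines. Each $W_a$ is unitary. It is also strongly continuous in $\kappa_a$, meaning that $W_a\psi$ is norm-continuous for each $\psi$.

### 4.2 A Line Joining Different Channels

For $i\ne j$ the spinors remove both longitudinal terms of $\hat k$. The complete numerator is

$$\mathcal N=\bar u_i(\hat k_\perp+m)u_j .$$

Put $M^2=|k_\perp|^2+m^2$. Because $\hat k_\perp$ anticommutes with $\hat n_i$,

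$$\mathcal N^\dagger\mathcal N=\bar u_j\hat n_i(m-\hat k_\perp)(m+\hat k_\perp)u_j=2M^2 .$$

Hence $\mathcal N=\sqrt2\,M\mathcal R$ with $\mathcal R$ unitary. At fixed $k_\perp$,

$$(G_{ij}\psi)(\omega)=\int\frac{d\omega'}{2\pi}\,\frac{i\sqrt2\,M\,\mathcal R}{2\omega\omega'-M^2+i0}\,\psi(\omega'). \tag{4.3}$$

Now define

$$(U_{ij}\psi)(\nu)=\frac{M}{\sqrt2\,\nu}\,\mathcal R\,\psi\Big(\frac{M^2}{2\nu}\Big). \tag{4.4}$$

The substitution $\omega'=M^2/2\nu$ shows that $U_{ij}$ is unitary. The same substitution turns (4.3) into

$$(G_{ij}\psi)(\omega)=\int\frac{d\nu}{2\pi}\,\frac{i}{\omega-\nu+i0\,\mathrm{sgn}\,\nu}\,(U_{ij}\psi)(\nu).$$

This kernel equals

$$\frac{i}{2\pi(\omega-\nu+i0)}-\theta(-\nu)\,\delta(\omega-\nu).$$

The first term is the Fourier transform of a step function, so it defines an orthogonal projector $\Pi_{ij}$. The second is the projector $P_-$, where $P_\pm=\theta(\pm\omega)$. For a cut line the $\delta$-function performs the $\omega'$ integration directly. We obtain

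$$\boxed{\,G_{ij}=(\Pi_{ij}-P_-)\,U_{ij},\qquad G^\pm_{ij}=\pm P_\pm U_{ij}\,} \tag{4.5}$$

A difference of two orthogonal projectors lies between $-1$ and $1$. All of these operators therefore have norm at most one. Appendix B shows that the $i0$ limits can be taken simultaneously in a product of them.

The mass enters only through $U_{ij}$. For $k_\perp\ne0$, the matrix $\mathcal R$ is continuous in $m\ge0$, and a change of $M$ in (4.4) is a dilation of $\nu$. Dominated convergence in $k_\perp$ shows that $U_{ij}$ is strongly continuous down to $m=0$. There $\mathcal R$ is diagonal in helicity.

### 4.3 A Line Within One Channel

For $i=j$ the numerator is $2\omega$ and the denominator is linear in $\lambda$. Symmetric integration gives

$$G_{ii}=\tfrac12-P_-,\qquad G_{ii}^\pm=\pm P_\pm . \tag{4.6}$$

Adjacent reggeons from one channel therefore merge into a single translation, multiplied by a bounded function of $\mathrm{sgn}\,\omega$. For $r$ such reggeons, a common cut-off on their $\lambda_a$ gives the usual eikonal coefficient $1/r!$ in place of $2^{1-r}$ [7]. This constant plays no role below.

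### 4.4 An Arbitrary Quark Line

A product of strongly continuous contractions is a strongly continuous contraction. Any open chain $R=GWG\cdots$ of cut or uncut lines therefore satisfies

$$\|R\|\le1,\qquad R\ \text{is jointly strongly continuous in the }\kappa_a\text{ and }m\ge0. \tag{4.7}$$

No cut-off is needed for this statement.

The operators $G$ conserve $k_e$, and $W_a$ shifts it by $e\cdot\kappa_a$. So $R$ decomposes into operators $R(k_e)$ acting on functions of the two remaining variables. These also satisfy (4.7), with $k_e$ as a further parameter. The argument is unchanged, because $k_\perp\ne0$ for almost every value of its other component.

## 5. FEYNMAN DIAGRAMS

To pass from (4.7) to a closed loop we need one factor with finite trace norm $\|\cdot\|_1$. Non-planarity supplies it.

### 5.1 An Arc Through All Three Channels

Take consecutive lines, relabeled $1,\dots,r$, such that the end reggeons $1$ and $r+1$ belong to the same channel $i$. Require both other channels to occur between them.

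Let $\chi$ depend on $k_1,\dots,k_r$. Suppose that, on the support of $\chi$ and for the masses considered, each line of the arc is either

- off-shell throughout, or
- uncut, with $k_a\cdot n_i>0$ throughout.

The case in which all these signs are negative is identical. Nothing is assumed about the rest of the loop.

The arc is an operator $H$ on $\mathcal H_i$. Denoting momenta modulo $n_i$ by $\xi$ and $\xi'$, its kernel is

$$H(\xi,\xi')=\int\frac{ds}{2\pi}\prod_{a=2}^r\frac{d\lambda_a}{2\pi}\;\delta^3(\xi-k_r)\,\chi\;\bar u_iS_r\hat n_{i_r}\cdots\hat n_{i_2}S_1u_i,\qquad k_1=\xi'+sn_i . \tag{5.1}$$

One component of the $\delta$-function conserves $k_e$. The other two eliminate one $\lambda_a$ from each of the other two channels, with a constant Jacobian.

The variable $s$ shifts every line of the arc along $n_i$. For a line that can go on-shell,

$$k_a^2-m^2+i0=2(k_a\cdot n_i)\,(s-s_a+i0),$$

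where $s_a$ is real and smooth in the remaining variables. All the poles lie on the same side of the $s$ contour. If there are $n\ge1$ of them, Feynman parameters and integration by parts give

$$\int\frac{f(s)\,ds}{\prod_a(s-s_a+i0)}=\int_{\alpha_a\ge0}d^n\alpha\;\delta\Big(1-\sum\alpha_a\Big)\int\frac{ds}{s+i0}\,f^{(n-1)}\Big(s+\sum\alpha_as_a\Big). \tag{5.2}$$

Here $f$ collects the smooth factors and has compact support. The right side is smooth in all the $s_a$, including where they coincide.

Consequently $H(k_e)$ has a smooth kernel of compact support, depending smoothly on $k_e$, the $\kappa_a$ and $m$. By Appendix B it has finite trace norm and is continuous in that norm. If only one line of the arc can go on-shell, that line may also be cut, since the $s$ integration then simply removes its $\delta$-function.

### 5.2 Continuity of the Vertex

Let $R$ be the rest of the loop. From (4.2) and (4.7),

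$$\Gamma_\chi=\int\frac{dk_e}{2\pi}\,\mathrm{Tr}\big[H(k_e)R(k_e)\big],\qquad |\Gamma_\chi|\le\int\frac{dk_e}{2\pi}\,\|H(k_e)\|_1<\infty . \tag{5.3}$$

The integrand is continuous by Appendix B, and the range of $k_e$ is bounded. *Hence $\Gamma_\chi$ is jointly continuous in all transverse momenta and in $m\ge0$.* This is Result I.

The bound depends only on the arc. It is independent of the number of other reggeons and of their momenta. The limits $m\to0$ and $q\to0$ exist and commute.

We can also bound the contribution of a zero-momentum quark. Restrict a line outside the arc, joining different channels, to $|\omega|,|\omega'|,|k_\perp|<\varepsilon$. This inserts projectors into $R$ and confines $k_e$ to an interval of length $2\varepsilon$. By (5.3), the contribution is $O(\varepsilon)$ uniformly for small $q$ and $m$.

### 5.3 Maximally Non-Planar Diagrams

In (3.5) choose the arc formed by lines 2, 3 and 4, with channels $3,2,1,3$. We have $p\cdot n_3=L>0$.

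The null vector $p+h$ has the same products with $n_1$ and $n_2$ as $p$, and at least one of these is positive. It is therefore future-directed, and $(p+h)\cdot n_3>0$ unless $p+h$ is parallel to $n_3$. For given $L$ that happens at only two points of the family (3.5). Everywhere else Section 5.2 applies, with $\chi=1$ near the configuration.

Now take a diagram of any order whose cyclic ordering contains $132132$ or $123123$ as a subsequence. Let $k_N=0$. Suppose that the on-shell lines among $2,\dots,N-2$ have non-zero energies of one sign and are not parallel to any $n_i$. A common sign of the energy is the condition emphasized in [4] for a physical-region anomaly.

Deleting reggeons 1 and $N$ leaves at least four consecutive members of the subsequence. The first and fourth bound an arc of the required kind. The neighborhood of every such configuration therefore gives a continuous contribution.

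## 6. MULTIPLE DISCONTINUITIES

A cut line has poles on both sides of the contour, so (5.2) no longer applies in general. For discontinuities we calculate the singularity directly.

### 6.1 The Mass-Shell Constraints

Set $m=0$, and consider a configuration with the following properties.

(a) Line $N$ is uncut, has $k=0$, and joins different channels $j=i_N$ and $i=i_1$.

(b) Lines 1 and $N-1$ are cut and carry non-zero null momenta. This forces $\kappa_1=\kappa_N=0$.

(c) For the on-shell lines among $2,\dots,N-2$, which may be cut or uncut, the gradients $\partial k_a^2/\partial\lambda$ at fixed $k$ are linearly independent.

Several reggeons from the same channel at either end of line $N$ can first be merged by (4.6). We take $\chi$ to be supported sufficiently near the configuration. Condition (c) is examined in Section 6.3.

Choose $\kappa_1$ and $\kappa_N$ in the transverse plane of (3.1), and define

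$$x=k_\perp+\kappa_1,\qquad y=k_\perp-\kappa_N,\qquad \beta=\omega'+\lambda_1,\qquad\beta'=\omega-\lambda_N .$$

Then $k_1=\beta n_i+\omega n_j+x$ and $k_{N-1}=\beta'n_j+\omega'n_i+y$. By (b), $\beta$ and $\beta'$ stay away from zero. The two cuts impose

$$\omega=\frac{|x|^2}{2\beta},\qquad\omega'=\frac{|y|^2}{2\beta'} . \tag{6.1}$$

This is where the comparison with the elementary triangle fails. Its divergence is derived with the light-like momentum held fixed while all four components of $k$ range over a region of size $q$. By (6.1), a generic $k=O(q)$ gives $\beta,\beta'=O(q)$. Finite light-like momenta require instead $\omega,\omega'=O(q^2/L)$.

### 6.2 The Leading Singularity

By (c), we can replace the $\lambda$'s by local co-ordinates $t$ that include the virtualities of the on-shell lines among $2,\dots,N-2$. Their propagators become fixed distributions $1/(t_a+i0)$ or $\delta(t_a)$.

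At the configuration, $\partial(k_1^2,k_{N-1}^2)/\partial(\omega,\omega')=4\beta\beta'\ne0$. So (6.1) determines $\omega$ and $\omega'$ smoothly in terms of $k_\perp$, $t$ and the $\kappa_a$. The remaining denominator is

$$-k^2=|k_\perp|^2-c\,|x|^2|y|^2,\qquad c=\frac1{2\beta\beta'}, \tag{6.2}$$

where $c$ is smooth, real and non-zero.

Using (6.1), the numerators of lines 1, $N$ and $N-1$ combine exactly into

$$\hat k_1\hat n_i\,\hat k\,\hat n_j\hat k_{N-1}=\Big(1-\frac{\hat n_j\hat x}{2\beta}\Big)\,\hat n_i\hat n_j\,\hat v\,\Big(1-\frac{\hat y\,\hat n_i}{2\beta'}\Big),\qquad \hat v=-\hat x\hat k_\perp\hat y . \tag{6.3}$$

Since $x$, $k_\perp$ and $y$ are coplanar, $v$ is a transverse vector. When transverse vectors are written as complex numbers, $v=x\,\bar k_\perp\,y$. The Dirac trace, including the cut-off and Jacobians, therefore has the form $vf+\bar v\tilde f$ with $f$ and $\tilde f$ smooth.

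Now write

$$g=xy=g_0+\sigma k_\perp+k_\perp^2,\qquad g_0=-\kappa_1\kappa_N,\qquad\sigma=\kappa_1-\kappa_N ,$$

where all products are complex products. Appendix A gives

$$\int d^2k_\perp\,\frac{\bar k_\perp\,g\,f}{|k_\perp|^2-c|g|^2-i0}=\text{smooth}-2\pi\,c_0f_0\,\sigma\,|g_0|^2\ln|g_0|^2+O(q^6\ln q). \tag{6.4}$$

Here $c_0$ and $f_0$ are the values at $k_\perp=0$. The $\bar v$ term gives the same formula with $\bar\sigma$ and $\tilde f_0$.

The error estimate also holds for all $t$-derivatives. We may therefore integrate (6.4) against the distributions in $t$. Replacing $c_0f_0$ by its value at $q=0$ changes the result by $O(q^6\ln q)$.

We restore the factor $1/(4|\beta\beta'|)$ from the cuts, the factor $-i/(2\pi)^2$ from line $N$, and the normalization in (3.4). This gives Result II:

$$\boxed{\,\Gamma_\chi=\Gamma_{\rm reg}+\frac{i\,\rho^2\ln\rho^2}{16\sqrt2\,\pi}\int\frac{d^{N-3}\lambda}{(2\pi)^{N-3}}\;\chi\;\frac{\mathrm{tr}\big[\hat n_i\hat n_j(\hat\kappa_1-\hat\kappa_N)\,\mathcal M\big]}{\beta\beta'\,|\beta\beta'|}+O(q^6\ln q)\,} \tag{6.5}$$

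In this formula $\rho=|\kappa_1||\kappa_N|$, the function $\Gamma_{\rm reg}$ is smooth in all transverse momenta, and

$$\mathcal M=\hat n_{i_{N-1}}S_{N-2}\cdots S_2\,\hat n_{i_2}.$$

The quantities $\chi$, $\beta$, $\beta'$ and $\mathcal M$ are evaluated at $k=0$ and $q=0$. No numerator term has been dropped.

### 6.3 The Jacobian Condition

For the six-reggeon configuration (3.5), the three free longitudinal variables shift lines $1,2,3$ along $n_1$, lines $3,4,5$ along $n_2$, and lines $2,3,4$ along $n_3$. With $p_i=p\cdot n_i$ and $h_3=h\cdot n_3$, the Jacobian of $(k_2^2,k_3^2,k_4^2)$ is

$$\Delta=8\det\begin{pmatrix}p_1&0&p_3\\ p_1&p_2&p_3+h_3\\ 0&p_2&p_3\end{pmatrix}=8\,p_1p_2\,(p_3-h_3). \tag{6.6}$$

So (6.5) applies to $\Gamma_6$ on the whole family (3.5), apart from the lower-dimensional subset where $\Delta=0$.

The region of generic $k=O(q)$ is also harmless when $\Delta\ne0$. At $k=0$ and $\beta=\beta'=0$ we have

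$$k_2^2=-2Lp_1,\qquad k_4^2=-2Lp_2,\qquad k_3\cdot n_3=h_3-p_3 .$$

Only one line of the arc is on-shell there, so the last remark of Section 5.1 gives continuity.

The power in (6.5) cannot be improved. At (3.5) its numerator is

$$\mathrm{tr}\big[\hat n_1\hat n_2\,\hat\sigma\,\hat n_3\,\hat p\,\hat n_1(\hat p+\hat h)\,\hat n_2\,\hat p\,\hat n_3\big]=\mathrm{Re}(A\sigma).$$

The constant $A$ is a product of spinor brackets between non-parallel null vectors, so it is non-zero when $p_1p_2\ne0$. Take $\chi$ narrow and even in $k_2^2$ and $k_4^2$. The principal-value parts of these two propagators then give arbitrarily small contributions, while their $\delta$-function parts give a non-zero multiple of this trace.

For general $N$, consider first the case in which lines $2,\dots,N-2$ all carry one null momentum $p$, not parallel to any $n_i$. Assume that $\{i_1,i_2\}$ and $\{i_{N-1},i_N\}$ are two different pairs of distinct channels, as in (3.5). Suppose there is a relation

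$$\sum_a\alpha_a\,dk_a^2=0,\qquad\alpha_1=\alpha_{N-1}=0 ,$$

and put $\tau_b=\sum_{a<b}\alpha_a$.

If reggeons $b<b'$ belong to the same channel $l$, we can shift the lines between them along $n_l$. This gives $(p\cdot n_l)(\tau_{b'}-\tau_b)=0$, so $\tau_b$ depends only on the channel of $b$. In addition $\tau_1=\tau_2$ and $\tau_{N-1}=\tau_N$. Two different pairs drawn from three channels connect all three. All the $\tau_b$ are therefore equal, and every $\alpha_a$ vanishes. In space-time terms, a light ray cannot cross the same null plane twice.

Condition (c) thus holds in this case at every order. The Jacobian is a polynomial in the momenta. It is therefore non-zero almost everywhere on any connected analytic family containing such a configuration. This includes families obtained from (3.5) by adding any number of on-shell scatterings between the two lines of momentum $p$ and increasing their momentum transfers from zero.

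### 6.4 Arbitrary Configurations

We now drop (a)–(c) and allow any diagram with any cuts. Choose a line joining different channels and relabel it $N$. Put the cut-off on this line alone, and average its two end reggeons with a smooth function $w(\kappa_1,\kappa_N)$ of compact support.

This part of the loop is an operator $K$. For an uncut line its kernel is

$$K(\omega,r;\omega',r')=\frac{i}{2\pi}\int d^2k_\perp\,\frac{w(r-k_\perp,\,k_\perp-r')\,\chi\,\mathcal N}{s-|k_\perp|^2+i0},\qquad s=2\omega\omega'-m^2, \tag{6.7}$$

where $r$ and $r'$ are transverse momenta. The kernel has compact support. By (A.1) it equals $\phi(s)\ln(-s-i0)$ plus a smooth function, with $\phi$ smooth in all variables. For a cut line it has the form $\theta(\pm\omega)\theta(s)\phi(s)$.

At $m=0$ the numerator $\mathcal N$ vanishes at $k_\perp=0$, and so $\phi(0)=0$. One derivative in $\omega$, together with any number in $r$, then leaves at most a logarithmic singularity. This is square integrable, and Appendix B gives $\|K\|_1<\infty$. Therefore

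$$\Big|\int d^2\kappa_1\,d^2\kappa_N\;w\,\mathcal L_\chi\Big|=\big|\mathrm{Tr}\,KR\big|\le\|K\|_1 . \tag{6.8}$$

By (4.7) and Appendix B, the average is continuous in $\kappa_2,\dots,\kappa_{N-1}$. This is Result III. In particular, the averaged loop has no pole or $\delta$-function in these momenta when any subset of them vanishes.

## 7. COLOR FACTORS, WARD IDENTITIES AND DIVERGENCES

Results I–III hold for each ordering of the reggeons separately. They survive multiplication by any color factor and projection on any signature or color parity. No cancelation between diagrams is involved, so an asymmetric external coupling cannot undo them.

In [1] the anomaly was also expected to violate the reggeon Ward identities. Consider a reggeon from channel $l$ between two uncut lines, with neighbors from channels $i,j\ne l$. By (4.7), as its transverse momentum vanishes, $G_{il}WG_{lj}$ tends strongly to $G_{il}G_{lj}$. Result IV is that, for every $m\ge0$,

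$$G_{il}G_{lj}=\Pi_{il}\,G_{ij}-G_{ij}\,\Pi_{jl}. \tag{7.1}$$

For $i\ne j$, take $m>0$ with a small negative imaginary part. Then

$$S(k+\lambda n_l)\,\hat n_l\,S(k)=\frac{i}{\lambda+i0}\big[S(k)-S(k+\lambda n_l)\big].$$

Between states of compact support the integrations over $k$ and $\lambda$ are bounded, because $n_i$, $n_j$ and $n_l$ are independent. Integrating a translation by $\lambda n_l$ against $i/2\pi(\lambda+i0)$ gives $\Pi_{il}$ in the first term and $\Pi_{jl}$ in the second. Appendix B removes the imaginary part of the mass, and strong continuity extends the identity to $m=0$.

For $i=j$, (4.4) gives $U_{il}U_{li}=1$. The inversion in (4.4) preserves $\mathrm{sgn}\,\omega$ and exchanges the upper and lower half-planes, so $U_{il}\Pi_{li}U_{li}=1-\Pi_{il}$. Both sides of (7.1) then equal $[P_-,\Pi_{il}]$.

Now give the zero-momentum reggeon color $T^b$, and apply (7.1) on the two sides of a reggeon $a$ with color $T^a$. Since $\Pi$ commutes with translations, the two terms adjacent to $a$ combine into

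$$[T^a,T^b]\;\Pi_{i_al}\,W_a .$$

Quark-line insertions alone thus leave a non-abelian remainder, as observed in [1]. It is the ordinary commutator term, which is bounded and independent of the quark mass.

The scope of these results is as follows.

- Results I and II concern the loop-momentum regions specified in their hypotheses. They do not exclude ordinary Landau singularities from other regions.
- The nine-reggeon discontinuities of [4] are covered pointwise wherever (a)–(c) hold, and by (6.8) without condition. We have not located the zeros of the Jacobian for those particular graphs.
- We have not treated the removal of the ultra-violet cut-off, gluon self-interactions, or the external axial currents used in [5].
- The asymptotic dispersion relation and the signature rule of [1] are unaffected.

Within this scope, the zero-momentum quark produces no infra-red divergence in a triple-regge vertex at any order.

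## Appendix A. A Two-Dimensional Integral

Let $F(u)$ be smooth with compact support in the plane, and let $\phi(s)$ be its average over the circle $|u|^2=s$. A smooth even function of $|u|$ is a smooth function of $|u|^2$ [12]. So $\phi$ extends smoothly through $s=0$, with

$$\phi(s)=F(0)+\tfrac s4\nabla^2F(0)+O(s^2).$$

Subtracting $\phi(\mu)$ in the radial integral gives

$$\int\frac{d^2u\;F(u)}{|u|^2-\mu-i0}=-\pi\,\phi(\mu)\ln(-\mu-i0)+\text{smooth}. \tag{A.1}$$

Smooth dependence on parameters is preserved.

To derive (6.4), write $k$ for $k_\perp$ and treat $g_0$ and $\sigma$ as independent small parameters. Put

$$E=|k|^2-c|g|^2,\qquad\rho=|g_0|,\qquad\eta=\rho+|\sigma|^2=O(q^2).$$

Near the origin $E$ has a unique critical point $k_c$, which satisfies

$$k=c\,g\,(\bar\sigma+2\bar k)+|g|^2\,\partial_{\bar k}c .$$

It vanishes when $g_0=0$, so $k_c=O(\rho)$. Substituting back gives

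$$k_c=c_0g_0\bar\sigma+O(\rho\eta),\qquad g(k_c)=g_0+O(\rho\eta),\qquad\mu\equiv-E(k_c)=\rho^2\big(c_0+O(\eta)\big). \tag{A.2}$$

The Hessian of $E$ at $k_c$ differs from that of $|k|^2$ by $O(\eta)$. The Morse lemma with parameters [12] therefore provides smooth co-ordinates $u$ in which $E=|u|^2-\mu$, with $\partial k/\partial u=1+O(\eta)$ at $u=0$.

For $F=\bar k\,g\,f\,\det(\partial k/\partial u)$ we find

$$F(0)=\rho^2\big(c_0f_0\sigma+O(\eta)\big),\qquad\tfrac14\nabla^2F(0)=f_0\sigma+O(\eta).$$

The second relation comes from the term $\sigma|k|^2$ in $\bar kg$. Hence

$$\phi(\mu)=\rho^2\big(2c_0f_0\sigma+O(\eta)\big),\qquad\ln(-\mu-i0)=\ln\rho^2+\ln(-c_0-i0)+O(\eta). \tag{A.3}$$

Insert these in (A.1). The term $\phi(\mu)\ln(-c_0-i0)$ is smooth, and the error is $O(\rho^2\eta\ln\rho)=O(q^6\ln q)$. This proves (6.4).

Both $\mu$ and $\phi(\mu)$ are smooth in $(\rho,\arg g_0,\sigma,t)$ and vanish to second order at $\rho=0$. Their quotients by $\rho^2$ are therefore smooth. The errors above are Taylor remainders of these quotients, so the estimates also hold for all $t$-derivatives.

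As a check, take $c$ constant, $f=1$ near the origin and $g=g_0+\sigma k$. Completing the square gives exactly $\phi(\mu)=2c\rho^2\sigma/(1-c|\sigma|^2)^3$, in agreement with (A.3).

## Appendix B. Operator Estimates

**The $i0$ limit.** Replace $M^2$ by $zM^2$ in the denominator of (4.3), with $\mathrm{Im}\,z<0$. The kernel multiplying $U_{ij}$ becomes $i/2\pi(\omega-z\nu)$. Its four blocks, labeled by the signs of $\omega$ and $\nu$, are diagonalized by the Mellin transform:

$$\int_0^\infty\frac{\nu^{-1/2+i\tau}\,d\nu}{\nu+\zeta}=\frac{\pi\,\zeta^{-1/2+i\tau}}{\cosh\pi\tau},\qquad\zeta=\mp\frac\omega z,\quad|\arg\zeta|<\pi .$$

Each multiplier has modulus at most $|z|^{-1/2}$ and converges pointwise as $z\to1$. The regulated operators are therefore uniformly bounded and converge strongly, and so do their products.

**Trace norms.** We use the standard inequalities $\|AB\|_1\le\|A\|_2\|B\|_2$ and $|\mathrm{Tr}\,KR|\le\|K\|_1\|R\|$, where $\|\cdot\|_2$ is the $L^2$ norm of the kernel [13].

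Let $K(\xi,\xi')$ be supported inside a box, and impose periodic boundary conditions on that box. Put $D=\prod_r(1+\partial/\partial\xi_r)$. The eigenvalues of $D^{-1}$ are square summable, so

$$\|K\|_1\le\|D^{-1}\|_2\,\|DK\|_2 .$$

**Continuity of traces.** Suppose $K$ is continuous in trace norm, and $R$ is strongly continuous with $\|R\|\le1$. Then $\mathrm{Tr}\,KR$ is continuous. This is immediate for a fixed $K$ of finite rank, and follows in general by approximation in trace norm.
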